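\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\inc}{\flat}
\newcommand{\out}{\sharp}
\newcommand{\dir}{\bullet}
\newcommand{\hj}{{\hat\jmath}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title[A connection formula via division of symbols]
{The microlocal connection formula at a crossing point via division of symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

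\begin{document}

\begin{abstract}
In this paper, we give a short proof of the theorems of Higuchi, Louatron and Taira on $2\times2$ semiclassical pseudodifferential systems whose characteristic curves have a contact of finite order: the microlocal Cauchy problem is uniquely solvable, and its transfer matrix has an explicit two-term expansion. Using Taylor's formula, we divide the system on the left by an elliptic operator and obtain an ordinary differential system with the same microlocal solutions. Both theorems then follow from one oscillatory integral that starts at the crossing point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

We study the equation
\begin{equation}\label{eq:P}
\sP u\equiv0\quad\text{m.l. on }\Omega,\qquad
\sP=\begin{pmatrix}P_1&hQ_1\\hQ_2&P_2\end{pmatrix},
\end{equation}
as $h\to+0$. The terminology is recalled in Section~\ref{S:prelim}; ``m.l.'' stands for ``microlocally''. Here
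\begin{itemize}
\item $\Omega$ is an open neighborhood of the origin $0\in T^*\Rr=\Rr^2$;
\item $P_j$ and $Q_j$ are the semiclassical Weyl quantizations of $p_j,q_j\in C_b^\infty(\Rr^2)$, and $p_j$ is independent of $h$.
\end{itemize}
No ellipticity or symmetry is required of $q_1,q_2$. With $H_p=\partial_\xi p\,\partial_x-\partial_xp\,\partial_\xi$, the assumptions on $p_1,p_2$ are the following.

\begin{condition}[Real principal type]\label{C:1}
The symbols $p_1,p_2$ are real, they vanish at $0$, and their gradients $\nabla p_1(0),\nabla p_2(0)$ are nonzero.
\end{condition}

\begin{condition}[Finite contact order]\label{C:2}
Some $H_{p_1}^kp_2(0)$ is nonzero. We let $m\ge1$ be the least such $k$.
\end{condition}

Put $\Lambda_j=\{p_j=0\}$. As in \cite{HLT}, $\Omega$ is sufficiently small. Precisely, it may be any open neighborhood of $0$ such that each $\Omega\cap\Lambda_j$ is connected and $\Omega\subset R$, where $R$ is a rectangle depending only on $p_1,p_2$ (Subsection~\ref{SS:rot}). The origin cuts $\Omega\cap\Lambda_j$ into two \textbf{branches}: $\gamma_j^\inc$, on which $H_{p_j}$ points towards $0$, and $\gamma_j^\out$, on which it points away from $0$.

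On each branch the microlocal solutions are the multiples of one WKB state (Proposition~\ref{prop:structure}). This leaves two questions at the crossing.

\smallskip
\underline{\textbf{Problem 1}}: Can the data on $\gamma_1^\inc,\gamma_2^\inc$ be prescribed, and do they determine $u$?

\underline{\textbf{Problem 2}}: What are the resulting data on $\gamma_1^\out,\gamma_2^\out$?
\smallskip

\noindent
The answers are the two main theorems of Higuchi, Louatron and Taira \cite{HLT}. Our contribution is a simpler proof of both.

\begin{thm}[Microlocal Cauchy problem, \cite{HLT}]\label{thm:1}
Assume Conditions~\ref{C:1} and~\ref{C:2}.

\noindent$(i)$ A solution of \eqref{eq:P} that vanishes microlocally at one point of $\gamma_1^\inc$ and at one point of $\gamma_2^\inc$ vanishes microlocally on $\Omega$.

\noindent$(ii)$ For $j=1,2$, let $w_j^\inc$ be a tempered microlocal solution on $\gamma_j^\inc$, and let $\alpha_j^\inc\in\Cc$. Then \eqref{eq:P} has a tempered solution with $u\equiv\alpha_j^\inc w_j^\inc$ m.l. on $\gamma_j^\inc$ for $j=1,2$.
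\end{thm}

Problem 2 requires a normalization. Let $\Theta_j\in[-\pi/2,\pi/2)$ and $s_j\in\{\pm1\}$ be determined by
\begin{equation}\label{eq:Theta}
H_{p_j}(0)=s_j|\nabla p_j(0)|\,(\cos\Theta_j,\sin\Theta_j),
\end{equation}
and put $s=s_1s_2$. The numbers $\Theta_j$ and $s$ are the $\Theta(p_j)$ and $s$ of \cite{HLT}.

\begin{definition}\label{def:norm}
A microlocal solution $v$ of $P_jv=0$ on $\Omega$ is \textbf{normalized} when
\begin{equation}\label{eq:norm}
N_j(v):=\frac{e^{-i\Theta_j/2}}{\sqrt{2\pi h}}\int_\Rr e^{-x^2/2h}v(x)\,dx=1+\cO(h).
\end{equation}
For $\dir\in\{\inc,\out\}$, a microlocal solution $w$ of $\sP w=0$ on $\gamma_j^\dir$ is \textbf{normalized} when $w-v\ee_j\equiv\cO(h)$ m.l. on $\gamma_j^\dir$ for some such $v$. Here $\ee_1,\ee_2$ is the standard basis of $\Cc^2$.
\end{definition}

\begin{thm}[Microlocal connection formula, \cite{HLT}]\label{thm:2}
Assume Conditions~\ref{C:1} and~\ref{C:2}. Normalized solutions $w_j^\dir$ exist on the four branches. For any choice of them, every solution of \eqref{eq:P} satisfies $u\equiv\alpha_j^\dir w_j^\dir$ m.l. on $\gamma_j^\dir$, with vectors $\alpha^\dir={}^t(\alpha_1^\dir,\alpha_2^\dir)$ related by $\alpha^\out=T\alpha^\inc$. These vectors and the \textbf{transfer matrix} $T$, which is independent of $u$, are unique modulo $\cO(h^\infty)$. One has
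\begin{equation}\label{eq:T}
T=\Id-ih^{\frac1{m+1}}
\begin{pmatrix}0&\omega_1q_1(0)\\\omega_2q_2(0)&0\end{pmatrix}
+\cO\Bigl(h^{\frac2{m+1}}\bigl(\log\tfrac1h\bigr)^{\delta_{m,1}}\Bigr),
\end{equation}
where, with $\hj=3-j$ and $\mu_m(\theta)=\frac12(e^{i\theta}+e^{i(-1)^{m+1}\theta})$,
\begin{equation}\label{eq:omega}
\omega_j=2\mu_m\biggl(\frac{-\pi\sgn(sH_{p_j}^mp_\hj(0))}{2(m+1)}\biggr)
\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)
\biggl(\frac{|\nabla p_\hj(0)|}{|\nabla p_j(0)|}\,
\frac{(m+1)!}{|H_{p_j}^mp_\hj(0)|}\biggr)^{\frac1{m+1}}.
\end{equation}
\end{thm}

\subsection{Motivations and context}

Transfer matrices are the local input in the computation of eigenvalue splittings and resonance widths for coupled Schr\"odinger operators \cite{AF,AFH,AFH2,Lou}. They have been obtained in two ways.
\begin{itemize}
\item For \emph{differential} systems one can work with exact solutions. Building on \cite{FMW}, Assal, Fujii\'e and Higuchi \cite{AFH} treated tangential crossings for Schr\"odinger systems by showing that microlocal solutions agree with exact ones. Higuchi \cite{Hi} treated first-order differential systems, and remarked that his proof depends on the special form of the symbol.
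\item For \emph{pseudodifferential} systems one conjugates to a normal form by Fourier integral operators. See \cite{CLP,CdV,AF} for $m=1$, and \cite{HLT} for all $m$.
\end{itemize}
In the normal form of \cite{HLT} the coupling terms are still pseudodifferential. Its analysis uses $L^\infty$ and $W^{1,\infty}$ bounds for such operators, Neumann series for existence, and a separate iteration for uniqueness. To return to $\sP$, one then computes the action of the Fourier integral operators on WKB states, including a signature, and treats the two relative orientations of the flows separately.

We avoid all of these steps by two observations. First, after a small rotation of the phase plane, $\sP$ is an elliptic operator times an ordinary differential system. An elliptic factor on the left does not change the solutions, so nothing has to be transformed back. Second, we parametrize the solutions of that system by their value \emph{at the crossing}. The incoming and the outgoing data are both close to this value. This gives existence, uniqueness and \eqref{eq:T} together, whatever the orientations.

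The tools themselves are classical. Removing one frequency variable from the lower order terms by repeated division is a familiar use of the preparation theorem: see \cite[\S26.4]{Ho}, Dencker \cite{De1,De2} for systems, and \cite{AKKT} for analytic WKB theory. The case we need is elementary and is proved below. Lemma~\ref{lem:local} is a first-order version of the comparison with exact solutions in \cite{AFH,Hi}. The rotation is taken from \cite{HLT}. The appendices prove two standard facts, versions of which appear in \cite{AFH,Hi,HLT}. Apart from the textbook calculus recalled in Section~\ref{S:prelim}, the proof is self-contained.

\subsection{The example of coupled Schr\"odinger operators}

To illustrate the division, let $p_j=\xi^2-f_j(x)^2$ with $f_j>0$, and $q_1=q_2=q(x)$. Then
\[
P_j=(hD_x+f_j)(hD_x-f_j)-ihf_j'.
\]
In the region $\xi>0$ we divide the $j$-th row of $\sP$ by the elliptic factor $\xi+f_j$. In the terms of order $h$ of the $k$-th column we may then replace $\xi$ by $f_k(x)$, because $(hD_x-f_k)u_k$ is itself of order $h$. To first order in $h$, the system becomes
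\[
hD_x-\begin{pmatrix}f_1&0\\0&f_2\end{pmatrix}
+h\begin{pmatrix}-if_1'/(2f_1)&q/(f_1+f_2)\\ q/(f_1+f_2)&-if_2'/(2f_2)\end{pmatrix}.
\]
Proposition~\ref{prop:div} carries this out to all orders and for general symbols.

\subsection{Notation}

We write $D_x=-i\partial_x$, $\hj=3-j$ and
\[
\lambda=h^{\frac1{m+1}},\qquad
\varepsilon=\lambda^2\bigl(\log\tfrac1h\bigr)^{\delta_{m,1}},
\]
where $\delta_{m,1}$ is the Kronecker delta. We always take $h$ small, so that $h\le\lambda^2\le\varepsilon\le\lambda$. The space $C_b^\infty$ consists of the smooth functions that are bounded with all their derivatives. For $h$-dependent functions, these bounds are understood to be uniform in $h$.

\section{Preliminaries}\label{S:prelim}

\subsection{Symbolic calculus and microlocalization}

The Weyl quantization of a scalar or matrix symbol $a$ is
\[
a^wu(x)=\frac1{2\pi h}\iint e^{i(x-y)\xi/h}a\Bigl(\frac{x+y}2,\xi\Bigr)u(y)\,dy\,d\xi .
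\]
An $h$-dependent function or constant is \textbf{tempered} if its $L^2$ norm, respectively its modulus, is $\cO(h^{-N})$ for some $N$. Let $u$ be tempered and $k\le\infty$. We write $u\equiv\cO(h^k)$ m.l. near $\rho$ if $\|\chi^wu\|_{L^2}=\cO(h^k)$ for every $\chi\in C_c^\infty$ supported in some fixed neighborhood of $\rho$. For $k=\infty$ we write $u\equiv0$. Such a relation holds \emph{on} a set if it holds near each of its points. A \textbf{microlocal solution} is a tempered $u$ with $\sP u\equiv0$ on the set considered. A function that is only defined and tempered near $x_0$ is first multiplied by a cutoff equal to $1$ near $x_0$; statements near $(x_0,\xi_0)$ do not depend on this cutoff.

We use Borel summation and the following standard facts \cite[Chapter~4 and \S8.4]{Zw}. Facts (a) and (b) also hold for symbols of polynomial growth in $\xi$, with semiclassical Sobolev spaces in place of $L^2$.
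\begin{itemize}
\item[(a)] Symbols in $C_b^\infty$ give uniformly bounded operators on $L^2$, and $a^wb^w=(a\#b)^w$. The symbol $a\#b$ has an expansion in powers of $h$ whose coefficients are bidifferential expressions in $a,b$. It begins with $ab+\frac h{2i}\{a,b\}$, where $\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$.

\item[(b)] One has $a^wu\equiv0$ near $\rho$ if $u\equiv0$ or $a=\cO(h^\infty)$ near $\rho$. If $u\equiv0$ on a compact set $K$ and $a$ is supported in $K$ modulo $\cO(h^\infty)$, then $\|a^wu\|_{L^2}=\cO(h^\infty)$. If $a(\rho)$ is invertible uniformly in $h$, then $a^wu\equiv0$ near $\rho$ implies $u\equiv0$ near $\rho$. In particular, microlocal solutions of $\sP u=0$ vanish microlocally off $\Lambda_1\cup\Lambda_2$.

\item[(c)] Let $\phi$ be real and smooth, and let $\sigma$ be bounded in $C_c^\infty$. Then $\sigma e^{i\phi/h}\equiv0$ off the graph of $\phi'$, and
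$\chi^w(\sigma e^{i\phi/h})=\chi(x,\phi'(x))\,\sigma e^{i\phi/h}+\cO_{L^2}(h)$ for $\chi\in C_c^\infty$.

\item[(d)] If $u\equiv0$ near $0$, then $\int e^{-x^2/2h}u\,dx=\cO(h^\infty)$.
\end{itemize}
It follows from (c) that if $|\sigma(x_0)|$ is bounded below and $\beta=\beta(h)\in\Cc$, then for $k\le\infty$
\begin{equation}\label{eq:coef}
\beta\sigma e^{i\phi/h}\equiv\cO(h^k)\ \text{ m.l. near }(x_0,\phi'(x_0))
\quad\Longleftrightarrow\quad\beta=\cO(h^k).
\end{equation}

\subsection{Rotation and the characteristic curves}\label{SS:rot}

Let $\varrho_\theta$ be the counterclockwise rotation of $\Rr^2$ by $\theta$. The unitary operator $M_\theta=\exp\bigl(\frac{i\theta}{2h}(x^2+h^2D_x^2)\bigr)$ satisfies
\[
M_\theta a^wM_\theta^{-1}=(a\circ\varrho_{-\theta})^w,\qquad
M_\theta e^{-x^2/2h}=e^{i\theta/2}e^{-x^2/2h};
\]
see \cite[\S6.1 and \S11.3]{Zw}. Fix $\theta>0$ with $\Theta_j+\theta<\pi/2$ for $j=1,2$, and replace $\sP$ and $u$ by $M_\theta\sP M_\theta^{-1}$ and $M_\theta u$. This replaces $\Theta_j$ by $\Theta_j+\theta$ and multiplies the integral in \eqref{eq:norm} by $e^{i\theta/2}$, so it preserves $N_j$. It also preserves $s_j$, $q_j(0)$, $|\nabla p_j(0)|$ and $H_{p_j}^kp_\hj(0)$. Both theorems are thus unchanged, and \emph{we assume from now on that $|\Theta_j|<\pi/2$}, that is, $\partial_\xi p_j(0)\neq0$.

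By the implicit function theorem and Taylor's formula, there is an open rectangle $R=I\times I'$ centered at $0$ such that, near $\overline R$,
\begin{equation}\label{eq:factor}
p_j=a_j(x,\xi)\bigl(\xi-f_j(x)\bigr),\qquad a_j\neq0,\quad f_j(0)=0,\quad f_j(\overline I)\subset I'.
\end{equation}
We extend $f_j$ to a real function in $C_c^\infty(\Rr)$ and set
\[
\phi_j(x)=\int_0^xf_j(t)\,dt,\qquad \Phi_j=\phi_\hj-\phi_j,\qquad c_j=(\cos\Theta_j)^{-1/2}.
\]
Comparing $H_{p_j}(0)=a_j(0)(1,f_j'(0))$ with \eqref{eq:Theta}, we find
\begin{equation}\label{eq:geom}
f_j'(0)=\tan\Theta_j,\qquad s_j=\sgn a_j(0),\qquad |\nabla p_j(0)|=c_j^2|a_j(0)|.
\end{equation}
In the coordinate $x$ on $\Lambda_j$, the tangent field $H_{p_j}$ is $a_j\partial_x$ and the function $p_\hj$ is $-a_\hj\Phi_j'$. Hence Condition~\ref{C:2} says that $\Phi_1'=-\Phi_2'$ vanishes at $0$ to order exactly $m$, and
\begin{equation}\label{eq:kappa}
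\Phi_j(x)=\kappa_jx^{m+1}+\cO(x^{m+2}),\qquad
\kappa_j=-\frac{H_{p_j}^mp_\hj(0)}{(m+1)!\,a_j(0)^ma_\hj(0)}\neq0.
\end{equation}
We shrink $I$ so that $\Phi_j'\ne0$ on $I_\pm:=I\cap\{\pm x>0\}$, and we fix points $x_\pm\in I_\pm$. If $\gamma_j^\pm$ denotes the branch of $\Lambda_j$ over $I_\pm$, then
\begin{equation}\label{eq:branches}
\gamma_j^\out=\gamma_j^{s_j},\qquad\gamma_j^\inc=\gamma_j^{-s_j}.
\end{equation}

\subsection{Outline of the proof}

Section~\ref{S:div} replaces $\sP$ by a differential operator $L$. Section~\ref{S:reduced} expresses the coefficients of a solution on the four branches in terms of its value at $x=0$. Section~\ref{S:proof} sorts these coefficients into incoming and outgoing ones and deduces the theorems.

\section{Reduction to a differential system}\label{S:div}

\begin{prop}\label{prop:div}
There is a $2\times2$ matrix $b=b(x;h)$ with entries in $C_b^\infty(\Rr)$ such that the operator
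\[
L=hD_x-\diag(f_1(x),f_2(x))+hb(x;h)
\]
has the following properties.

\noindent$(i)$ Near each point of $R$, the relations $\sP u\equiv0$ and $Lu\equiv0$ are equivalent.

\noindent$(ii)$ $b_{j\hj}(0)=q_j(0)/a_j(0)+\cO(h)$.

\noindent$(iii)$ The matrix $b^0$ obtained for $q_1=q_2=0$ is diagonal, and $b_{jj}=b^0_{jj}+\cO(h)$.
\end{prop}

\begin{proof}
Let $p$ be the symbol of $\sP$ and let $\ell=\diag(\xi-f_1,\xi-f_2)$. On a rectangle slightly larger than $R$, where \eqref{eq:factor} still holds, we solve
\begin{equation}\label{eq:div}
p=a\#(\ell+hb)
\end{equation}
for formal series $a=\sum_{n\geq0} h^na^{(n)}(x,\xi)$ and $b=\sum_{n\geq0} h^nb^{(n)}(x)$. At order $h^0$ we take $a^{(0)}=\diag(a_1,a_2)$. At order $h^{n+1}$ the equation is $a^{(n+1)}\ell+a^{(0)}b^{(n)}=g^{(n)}$, where $g^{(n)}$ is determined by $p$, by $a^{(0)},\dots,a^{(n)}$ and by $b^{(0)},\dots,b^{(n-1)}$. Its $(j,k)$ entry reads
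\[
a^{(n+1)}_{jk}\,\bigl(\xi-f_k(x)\bigr)+a_j\,b^{(n)}_{jk}(x)=g^{(n)}_{jk}.
\]
The solution is
\[
b^{(n)}_{jk}(x)=\frac{g^{(n)}_{jk}}{a_j}\bigl(x,f_k(x)\bigr),\qquad
a^{(n+1)}_{jk}=\frac{g^{(n)}_{jk}-a_jb^{(n)}_{jk}}{\xi-f_k(x)}.
\]
The last quotient is smooth by Taylor's formula, since its numerator vanishes on $\xi=f_k(x)$.

Multiply the $a^{(n)}$ and the $b^{(n)}$ by fixed cutoffs, equal to $1$ on $R$ and on $I$ respectively, and take Borel sums. Then \eqref{eq:div} holds on $R$ modulo $\cO(h^\infty)$. Thus $\sP u\equiv a^wLu$ on $R$, where $a$ is elliptic, and (b) gives $(i)$.

At the first step, $g^{(0)}_{j\hj}=q_j$, while $g^{(0)}_{jj}=-\frac1{2i}\{a_j,\xi-f_j\}$ does not involve $q_1,q_2$. If $q_1=q_2=0$, all matrices in the recursion are diagonal. This proves $(ii)$ and $(iii)$.
\end{proof}

\section{Microlocal solutions of the reduced equation}\label{S:reduced}

The diagonal part of $L$ annihilates $V=\diag(v_1,v_2)$, where
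\begin{equation}\label{eq:v}
v_j(x)=c_j\exp\Bigl(\frac ih\phi_j(x)-i\int_0^xb_{jj}(t)\,dt\Bigr).
\end{equation}
The equation $L(Vy)=0$ is therefore equivalent to
\begin{equation}\label{eq:y}
y_j'=-ir_je^{i\Phi_j/h}y_\hj\qquad(j=1,2),
\end{equation}
where $r_j$ is defined by $r_je^{i\Phi_j/h}=b_{j\hj}v_\hj/v_j$. The $r_j$ are bounded in $C^\infty(\Rr)$, and
\begin{equation}\label{eq:r}
r_j(0)=\frac{c_\hj\,q_j(0)}{c_j\,a_j(0)}+\cO(h).
\end{equation}
Let $Y$ be the fundamental matrix of \eqref{eq:y} with $Y(0)=\Id$. The coefficient matrix of \eqref{eq:y} is trace-free and bounded on compact sets, uniformly in $h$. Hence $\det Y=1$, and Gr\"onwall's inequality and the equation give
\begin{equation}\label{eq:Gronwall}
Y,\ Y^{-1},\ Y'=\cO(1)\quad\text{on compact sets}.
\end{equation}
We put $U=VY$, so that $LU=0$ exactly.

On $I_\pm$ we also have the usual matrices $W^\pm=(W_1^\pm,W_2^\pm)$ of WKB solutions, constructed in Appendix~\ref{A:WKB}. Locally uniformly on $I_\pm$, they satisfy
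\begin{equation}\label{eq:WKB}
LW^\pm=\cO(h^\infty),\qquad W^\pm=V+\cO(h),\qquad
e^{-i\phi_j/h}W_j^\pm\ \text{ is bounded in }C^\infty.
\end{equation}
We compare the two bases by means of the constant matrices
\[
C^\pm=W^\pm(x_\pm)^{-1}U(x_\pm).
\]

\begin{prop}[Description of the microlocal solutions]\label{prop:structure}
\

\noindent$(i)$ Every microlocal solution on $\gamma_j^\pm$ is $\equiv\beta W_j^\pm$ on $\gamma_j^\pm$ for a tempered $\beta\in\Cc$. It vanishes microlocally at a given point of $\gamma_j^\pm$ if and only if $\beta=\cO(h^\infty)$.

\noindent$(ii)$ For tempered $z\in\Cc^2$, the function $Uz$ solves \eqref{eq:P}, and $Uz\equiv(C^\pm z)_jW_j^\pm$ m.l. on $\gamma_j^\pm$.

\noindent$(iii)$ Every solution of \eqref{eq:P} is $\equiv Uz$ on $\Omega$ for a tempered $z\in\Cc^2$.
\end{prop}

Here $Uz$ is made into a tempered function on $\Rr$ by a fixed cutoff equal to $1$ on $I$.

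\begin{prop}[Connection from the crossing to the branches]\label{prop:C}
One has
\[
C^\pm=\Id-i\lambda\begin{pmatrix}0&r_1(0)J_1^\pm\\r_2(0)J_2^\pm&0\end{pmatrix}+\cO(\varepsilon),
\qquad J_j^\pm=\int_0^{\pm\infty}e^{i\kappa_jt^{m+1}}dt.
\]
\end{prop}

\subsection{Variation of constants}

\begin{lemma}\label{lem:local}
Let $u$ be a microlocal solution near $\rho=(x_0,\xi_0)\in R$. Let $W=U$, or let $W=W^\pm$ with $x_0\in I_\pm$. Then $u\equiv Wz$ m.l. near $\rho$ for a tempered $z\in\Cc^2$.
\end{lemma}

\begin{proof}
There is an open set $O\subset R$ containing $\rho$ such that $Lu\equiv0$ on $O$ and $u\equiv0$ on $O\setminus(\Lambda_1\cup\Lambda_2)$. Choose $\psi\in C_c^\infty(\Rr)$, equal to $1$ near $\xi_0$, with $\{x_0\}\times\supp\psi\subset O$ and $f_1(x_0),f_2(x_0)\notin\supp\psi'$. If $\chi\in C_c^\infty(\Rr)$ equals $1$ near $x_0$ and has small enough support, then
\[
\supp\chi\times\supp\psi\subset O,\qquad
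\supp\chi\times\supp\psi'\subset O\setminus(\Lambda_1\cup\Lambda_2).
\]
Modulo $\cO(h^\infty)$, the symbols of $\chi\psi(hD_x)$ and $\chi[L,\psi(hD_x)]$ are supported in the first and in the second of these compact sets, respectively. By (b), the smooth function $\tilde u=\psi(hD_x)u$ therefore satisfies
\[
\chi L\tilde u=\chi\psi(hD_x)Lu+\chi[L,\psi(hD_x)]u=\cO_{L^2}(h^\infty).
\]
Near $x_0$ write $\tilde u=W\zeta$. Since $W^{-1}=\cO(1)$, the function $\zeta$ is tempered, and the identity
\begin{equation}\label{eq:var}
L(W\zeta)=W\,hD_x\zeta+(LW)\zeta
\end{equation}
gives $\zeta'=\cO_{L^2}(h^\infty)$ near $x_0$. Thus $\zeta=z+\cO(h^\infty)$ there, with a constant $z$ that is tempered because $\zeta$ is. Finally, $u\equiv\tilde u\equiv Wz$ near $\rho$.
\end{proof}

\subsection{Proofs of the two propositions}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
$(i)$ By (c), $W_\hj^\pm\equiv0$ on $\gamma_j^\pm$. Lemma~\ref{lem:local} then gives $u\equiv\beta W_j^\pm$ near each point of $\gamma_j^\pm$. By \eqref{eq:coef}, the class of $\beta$ modulo $\cO(h^\infty)$ is well defined and locally constant, hence constant on the branch. The last assertion is \eqref{eq:coef} again.

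$(ii)$ The function $Uz$ is a solution by Proposition~\ref{prop:div}. By \eqref{eq:var}, the derivative of $(W^\pm)^{-1}U$ is $\cO(h^\infty)$. Hence $Uz=W^\pm C^\pm z+\cO(h^\infty)$ locally uniformly on $I_\pm$, and only the $j$-th column of $W^\pm$ contributes on $\gamma_j^\pm$.

$(iii)$ Lemma~\ref{lem:local} provides $z$ such that the solution $u-Uz$ vanishes microlocally near $0$. It then vanishes on the four branches by $(i)$, and on the rest of $\Omega$ by (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
By \eqref{eq:WKB}, $C^\pm=Y(x_\pm)+\cO(h)$. Integrating \eqref{eq:y} from the crossing, we get
\begin{equation}\label{eq:integral}
Y_{jk}(x_\pm)=\delta_{j,k}-i\int_0^{x_\pm}r_j(x)Y_{\hj k}(x)\,e^{i\Phi_j(x)/h}\,dx.
\end{equation}
The amplitude $r_jY_{\hj k}$ is bounded in $C^1$ by \eqref{eq:Gronwall}, and its value at $0$ is $r_j(0)\delta_{\hj,k}$. By Lemma~\ref{lem:phase}, the integral equals $\lambda r_j(0)\delta_{\hj,k}J_j^\pm+\cO(\varepsilon)$.
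\end{proof}

\section{Proof of the main theorems}\label{S:proof}

In accordance with \eqref{eq:branches}, put $W_j^\out=W_j^{s_j}$ and $W_j^\inc=W_j^{-s_j}$. Let $C^\out$ and $C^\inc$ be the matrices whose $j$-th rows are the $j$-th rows of $C^{s_j}$ and $C^{-s_j}$, respectively. Propositions~\ref{prop:structure} and~\ref{prop:C} give
\begin{equation}\label{eq:key}
Uz\equiv(C^\dir z)_jW_j^\dir\quad\text{m.l. on }\gamma_j^\dir,\qquad
C^\dir=\Id+\cO(\lambda)\qquad(\dir=\inc,\out).
\end{equation}
In particular, $C^\inc$ and $C^\out$ have bounded inverses.

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
$(i)$ By Proposition~\ref{prop:structure}, $u\equiv Uz$ on $\Omega$, and the hypothesis means that $C^\inc z=\cO(h^\infty)$. Hence $z=\cO(h^\infty)$.

$(ii)$ By the same proposition, $\alpha_j^\inc w_j^\inc\equiv\beta_jW_j^\inc$ on $\gamma_j^\inc$ for a tempered $\beta\in\Cc^2$. Take $u=U(C^\inc)^{-1}\beta$.
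\end{proof}

\begin{rmk}
Theorem~\ref{thm:1} remains true if Condition~\ref{C:2} is replaced by the assumption that $0$ is an isolated point of $\Lambda_1\cap\Lambda_2$. Indeed, the finite order was used only to invert $C^\inc$. Split the integral in \eqref{eq:integral} at $|x|=\delta$ and integrate by parts on the outer piece. The result is $\cO(\delta)+\cO_\delta(h)$ for every small $\delta>0$, so $C^\inc\to\Id$ in this case too.
\end{rmk}

\subsection{Normalized solutions}

\begin{lemma}\label{lem:norm}
For tempered $\beta$, the solution $\beta W_j^\dir$ on $\gamma_j^\dir$ is normalized if and only if $\beta=1+\cO(h)$.
\end{lemma}

\begin{proof}
Define $v_j^0$ by \eqref{eq:v} with $b^0$ in place of $b$. For $q_1=q_2=0$ one has $U=\diag(v_1^0,v_2^0)$. Proposition~\ref{prop:structure}, applied to this uncoupled system, shows that the microlocal solutions of $P_jv=0$ on $\Omega$ are the tempered multiples of $v_j^0$. By (d), $N_j$ may be computed on these representatives.

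After the cutoff, $v_j^0=c_j\sigma(x)e^{ix^2\varphi(x)/h}$ with $\sigma,\varphi\in C_b^\infty$, $\varphi$ real, $\sigma(0)=1$ and $2\varphi(0)=\tan\Theta_j$. The substitution $x=\sqrt h\,t$ gives
\[
N_j(v_j^0)=c_je^{-i\Theta_j/2}G(\sqrt h),\qquad
G(\nu)=\frac1{\sqrt{2\pi}}\int_\Rr e^{-t^2/2}\sigma(\nu t)e^{it^2\varphi(\nu t)}\,dt.
\]
The function $G$ is even, $G''$ is bounded uniformly in $h$, and
\[
G(0)=(1-i\tan\Theta_j)^{-1/2}=c_j^{-1}e^{i\Theta_j/2}.
\]
Thus $N_j(v_j^0)=1+\cO(h)$, and the normalized scalar solutions are the multiples of $v_j^0$ by constants $1+\cO(h)$.

By \eqref{eq:WKB} and Proposition~\ref{prop:div}$(iii)$, $W_j^\dir=v_j^0\ee_j+\cO(h)$ locally uniformly. Therefore $\beta W_j^\dir$ is normalized exactly when $(\beta-1)W_j^\dir\equiv\cO(h)$ on $\gamma_j^\dir$, and \eqref{eq:coef} concludes the proof.
\end{proof}

\subsection{Computation of the transfer matrix}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
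By \eqref{eq:key} and Lemma~\ref{lem:norm}, $U(C^\dir)^{-1}\ee_j$ is a tempered normalized solution on $\gamma_j^\dir$. Any normalized $w_j^\dir$ is $\equiv\beta_j^\dir W_j^\dir$ with $B^\dir:=\diag(\beta_1^\dir,\beta_2^\dir)=\Id+\cO(h)$. The coefficients of a solution $u\equiv Uz$ are therefore $\alpha^\dir=(B^\dir)^{-1}C^\dir z$, and they are unique modulo $\cO(h^\infty)$ by \eqref{eq:coef}. Since $z$ is arbitrary, $T$ exists, is unique modulo $\cO(h^\infty)$, and is given by
\[
T=(B^\out)^{-1}C^\out(C^\inc)^{-1}B^\inc=\Id+C^\out-C^\inc+\cO(\lambda^2).
\]
We insert Proposition~\ref{prop:C} and \eqref{eq:r}. As $J_j^{s_j}-J_j^{-s_j}=s_j(J_j^+-J_j^-)$ and $s_ja_j(0)=|a_j(0)|$, we obtain \eqref{eq:T} with
\[
\omega_j=\frac{c_\hj}{c_j|a_j(0)|}\int_\Rr e^{i\kappa_jt^{m+1}}dt.
\]
By \eqref{eq:Fresnel} and \eqref{eq:kappa}, this is
\[
\omega_j=2\mu_m\Bigl(\frac{\pi\sgn\kappa_j}{2(m+1)}\Bigr)\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)
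\biggl(\frac{c_\hj^{m+1}|a_\hj(0)|}{c_j^{m+1}|a_j(0)|}\,
\frac{(m+1)!}{|H_{p_j}^mp_\hj(0)|}\biggr)^{\frac1{m+1}}.
\]
We have $(c_\hj/c_j)^{m+1}=(c_\hj/c_j)^2$, because either $m=1$, or the curves are tangent and $c_1=c_2$. So the first quotient in the last bracket is $|\nabla p_\hj(0)|/|\nabla p_j(0)|$, by \eqref{eq:geom}. For odd $m$, \eqref{eq:kappa} gives $\sgn\kappa_j=-\sgn(sH_{p_j}^mp_\hj(0))$. For even $m$, $\mu_m=\cos$ and this sign is irrelevant. This proves \eqref{eq:omega}.
\end{proof}

\appendix

\section{Stationary phase with a $C^1$ amplitude}

\begin{lemma}\label{lem:phase}
Let $\Phi\in C^\infty([0,d];\Rr)$ satisfy $\Phi(x)=\kappa x^{m+1}+\cO(x^{m+2})$ with $\kappa\neq0$, and $\Phi'\ne0$ on $(0,d]$. Then, uniformly in $g\in C^1([0,d])$,
\[
\int_0^dg\,e^{i\Phi/h}dx=\lambda g(0)\int_0^{\infty}e^{i\kappa t^{m+1}}dt+\cO\bigl(\varepsilon\|g\|_{C^1}\bigr).
\]
By reflection, the same holds on $[-d,0]$, with upper limits $-d$ and $-\infty$.
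\end{lemma}

\begin{proof}
The map $x\mapsto x\bigl(\Phi(x)/(\kappa x^{m+1})\bigr)^{1/(m+1)}$ is a diffeomorphism with derivative $1$ at $0$. We may thus assume that $\Phi=\kappa x^{m+1}$. For $g=1$ the error is $-\int_d^\infty e^{i\kappa x^{m+1}/h}dx$, which is $\cO(h)$ by integration by parts.

By linearity it remains to treat $g(0)=0$ and $|g'|\le1$. Then $|g|\le x$ and $|(x^{-m}g)'|\le(m+1)x^{-m}$. We estimate the integral directly on $[0,\lambda]$ and integrate by parts once on $[\lambda,d]$. Since $h=\lambda^{m+1}$, this gives
\[
\Bigl|\int_0^dg\,e^{i\kappa x^{m+1}/h}dx\Bigr|
\le\lambda^2+Ch\Bigl(\lambda^{1-m}+\int_\lambda^dx^{-m}dx\Bigr)=\cO(\varepsilon).\qedhere
\]
\end{proof}

For $n\ge2$, the classical Fresnel integral $\int_0^\infty e^{i\kappa t^n}dt$ equals $\Gamma(1+\frac1n)|\kappa|^{-1/n}e^{i\pi\sgn\kappa/(2n)}$. Adding the two half-lines, we get
\begin{equation}\label{eq:Fresnel}
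\int_\Rr e^{i\kappa t^{m+1}}dt
=2\mu_m\Bigl(\frac{\pi\sgn\kappa}{2(m+1)}\Bigr)\Gamma\Bigl(\frac{m+2}{m+1}\Bigr)|\kappa|^{-\frac1{m+1}}.
\end{equation}

\section{WKB solutions on either side of the crossing}\label{A:WKB}

We construct $W_j^\pm=Vy$ satisfying \eqref{eq:WKB}. For $y_j=\sigma$ and $y_\hj=h\eta\,e^{-i\Phi_j/h}$, the system \eqref{eq:y} becomes
\[
\sigma'=-ihr_j\eta,\qquad \Phi_j'\,\eta=r_\hj\sigma-ih\eta'.
\]
Since $\Phi_j'\ne0$ on $I_\pm$, it has the formal solution $\sigma=\sum h^n\sigma_n$, $\eta=\sum h^n\eta_n$ defined by $\sigma_0=1$, $\eta_{-1}=0$ and
\[
\eta_n=\frac{r_\hj\sigma_n-i\eta_{n-1}'}{\Phi_j'},\qquad
\sigma_{n+1}(x)=-i\int_{x_\pm}^xr_j\eta_n\,dt\qquad(n\ge0).
\]
Each coefficient is bounded in $C^\infty(I_\pm)$, that is, with all derivatives on compact subsets. Borel sums of the two series solve the system modulo $\cO(h^\infty)$. Then
\[
W_j^\pm=\sigma v_j\,\ee_j+h\eta\,v_\hj e^{-i\Phi_j/h}\,\ee_\hj
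\]
satisfies \eqref{eq:WKB}, because $\sigma=1+\cO(h)$ and $\phi_\hj-\Phi_j=\phi_j$.

\end{document}
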